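\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Non-decay of Every Charged Solution of the Relativistic Vlasov Maxwell System in One and One-half Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relativistic Vlasov Maxwell system with one position variable, two momentum variables and compactly supported data of any size. Glassey, Pankavich and Schaeffer constructed single species solutions whose charge density does not decay. We show that decay fails for every solution with nonzero total charge, whatever the number and signs of the species. If all charges have one sign, a positive amount of charge stays within a bounded distance of each side of the light cone. For a single species each amount is half of the total, up to an error with an explicit bound that does not involve the total charge. For neutral plasmas we lower the bound on the momentum support from $t^{3/4}$ to $t^{5/8}$.
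\end{abstract}

\section{Introduction}

A collisionless plasma of $N$ species in one and one-half dimensions is governed by
\begin{equation}\label{RVM}
\left\{\begin{aligned}
&\partial_t f^\alpha+\hat v_1^\alpha\partial_x f^\alpha
+e^\alpha(E_1+\hat v_2^\alpha B)\partial_{v_1}f^\alpha
+e^\alpha(E_2-\hat v_1^\alpha B)\partial_{v_2}f^\alpha=0,\\
&\rho=\sum_\alpha e^\alpha\int f^\alpha\,dv,\qquad
j=\sum_\alpha e^\alpha\int \hat v^\alpha f^\alpha\,dv,\\
&E_1=\frac12\int_{-\infty}^x\rho\,dy-\frac12\int_x^\infty\rho\,dy,\\
&\partial_tE_2+\partial_xB=-j_2,\qquad \partial_tB+\partial_xE_2=0,
\end{aligned}\right.
\end{equation}
where $t\ge0$, $x\in\R$ and $v\in\R^2$. Species $\alpha$ has mass $m^\alpha>0$, charge $e^\alpha\ne0$ and velocity $\hat v^\alpha=v/\sqrt{(m^\alpha)^2+|v|^2}$. The initial values $f_0^\alpha\ge0$, $E_{20}$, $B_0$ are $C^1$ and compactly supported. We fix $C_0\ge2$ so that they vanish for $|x|\ge C_0-1$. Such data launch a unique global $C^1$ solution; see \cite{GS} and \cite[Section 2]{GPS}.

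The total charge
$$
M=\int\rho(t,x)\,dx
$$
is conserved. Changing the signs of all charges and fields if necessary, we take $M\ge0$. As in \cite{GPS}, the \emph{neutral case} is $M=0$, and the \emph{monocharge case} is $N=1$ with unit mass and charge. The letters $C$ and $c$ stand for positive constants that depend only on the data and may vary between occurrences.

\begin{theorem}\label{T1}
For every solution with $M\ne0$ there are $c,C>0$ such that, at each time $t\ge0$, some interval $I$ of length at most $C$ satisfies
\begin{equation}\label{conc}
\Big|\int_I\rho(t,x)\,dx\Big|\ge c.
\end{equation}
Consequently
$$
\inf\big\{\|\rho(t,\cdot)\|_{L^r(\R)}:\ t\ge0,\ 1\le r\le\infty\big\}>0.
$$
\end{theorem}

\noindent The last statement is obtained from (\ref{conc}) by H\"older's inequality, and (\ref{conc}) is proved in Section 3. The hypothesis $M\neq0$ cannot be dropped. Two species with equal masses, opposite charges, equal initial densities and no initial fields have $\rho\equiv0$.

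The next theorem, proved in Section 4, locates the charge.

\begin{theorem}\label{T2}
Let $M>0$. The limits
$$
M_\pm=\lim_{y\to\infty}\ \lim_{t\to\infty}\int_{\pm x>t-y}\rho(t,x)\,dx
$$
exist, and there is $\lambda\in[0,M/2]$ with
$$
|M_+-\tfrac12M|=|M_--\tfrac12M|=\lambda .
$$
Moreover, the following hold.
\begin{enumerate}
\item[(a)] If all $e^\alpha$ are positive, then $\lambda<M/2$. In particular there are $y\in\R$ and $c>0$ such that
\begin{equation}\label{cone}
\int_{t-y}^\infty\rho(t,x)\,dx\ge c
\quad\text{and}\quad
\int_{-\infty}^{y-t}\rho(t,x)\,dx\ge c
\qquad\text{for all }t\ge0.
\end{equation}
\item[(b)] In the monocharge case
$$
\lambda^2\le\tfrac12\|f_0\|_{L^\infty}D^3,
$$
where $D$ is the oscillation of $v_2+\int_{-\infty}^xB_0\,dy$ on the support of $f_0$.
\item[(c)] If $f_0^\alpha(-x,-v_1,v_2)=f_0^\alpha(x,v)$ for all $\alpha$, $E_{20}$ is even and $B_0$ is odd, then $\lambda=0$, whatever the signs of the $e^\alpha$.
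\end{enumerate}
\end{theorem}

\noindent To illustrate (b), take $f_0=g(x/l,v)$ and $B_0=0$. Then $M$ is proportional to $l$, while $M_\pm=M/2+O(1)$ uniformly in $l$ and $E_{20}$.

\begin{theorem}\label{T3}
For every solution, $|v|\le C(1+t)$ on the support of each $f^\alpha$. In the neutral case
\begin{equation}\label{58}
|v|\le C(1+t)^{1/2}\,(t-|x|+C_0)^{1/8}
\end{equation}
on the support of each $f^\alpha$.
\end{theorem}

\noindent Section 5 contains the proof. The linear rate is optimal, since it is attained by monocharge solutions with $E_2=B=0$ \cite[Theorem 1.3]{GPS2}.

The closest earlier work is that of Glassey, Pankavich and Schaeffer \cite{GPS}. They proved the first inequality in (\ref{cone}) for monocharge data obeying two inequalities on charge and energy, and produced such data by placing a fast bunch of particles in front of the plasma. They also proved (\ref{58}) with $1/4$ in place of $1/8$. We know of no later improvement of either result. For the relativistic Vlasov Poisson system, in which $E_2$ and $B$ are absent, the same authors obtained non-decay for all nontrivial monocharge data and the bound $C(1+t)^{1/2}$ in the neutral case \cite{GPS2}. Their proof of non-decay rests on an ordering of characteristics which the transverse fields do not respect. In contrast, $\rho$ does decay for the classical one dimensional monocharge problem \cite{BKR}. Decay of the field for a neutral electrostatic plasma of two species is shown in \cite{GPS1}.

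Our starting point is the set of light cone identities of \cite{GS,GPS}, which we encode in two potentials. Comparing their limits at null infinity gives an alternative: either net charge travels with the light cone, or both potentials differ from linear functions by bounded amounts. In the second case $E_1^2$ has average close to $M^2/4$ on every long interval. Since $E_1$ must vanish somewhere, charge is again concentrated.

Some questions remain open. We do not know whether $\lambda=0$ for all data, or whether (a) extends to charges of both signs. Nor do we claim that the exponent $5/8$ is optimal.

\section{Conservation Laws and Their Potentials}

Introduce the null coordinates
$$
u=C_0+t-x,\qquad w=C_0+t+x,
$$
so that $\partial_u=\frac12(\partial_t-\partial_x)$, $\partial_w=\frac12(\partial_t+\partial_x)$, and $t\ge0$ means $u+w\ge2C_0$. Square brackets, as in $E_1[u,w]$, indicate that a function is written in these coordinates. By finite speed of propagation, $f^\alpha$, $E_2$ and $B$ vanish if $u\le1$ or $w\le1$. In these two regions $E_1$ equals $M/2$ and $-M/2$ respectively. Also $|E_1|\le C$ everywhere. Put
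$$
\sigma=M^2/4 .
$$

For each species, with the index $\alpha$ suppressed, let
$$
\gamma=\sqrt{m^2+|v|^2},\qquad p=\gamma+v_1,\qquad q=\gamma-v_1,\qquad
\mu=\sqrt{m^2+v_2^2}=\sqrt{pq},
$$
and write $\av g=\sum_\alpha\int g f^\alpha\,dv/\gamma$. With $a=E_2+B$ and $b=E_2-B$, the field equations and $\partial_tE_1=-j_1$ give
\begin{equation}\label{field}
\partial_wa=\partial_ub=-\tfrac12\av{ev_2},\qquad
\partial_uE_1=-\tfrac12\av{ep},\qquad \partial_wE_1=\tfrac12\av{eq}.
\end{equation}
The bounded function $2\sum_\alpha\int_x^\infty\!\int f^\alpha\,dv\,dy$ has $u$ derivative $\av p$ and $w$ derivative $-\av q$. Therefore
\begin{equation}\label{number}
\int\av p\,du\le C,\qquad \int\av q\,dw\le C
\end{equation}
on all segments of constant $w$ and of constant $u$, respectively.

Next set
$$
R=\av{p^2}+a^2,\qquad L=\av{q^2}+b^2,\qquad K=\av{pq},\qquad Q=K+E_1^2 .
$$
These are nonnegative, and the Cauchy--Schwarz inequality gives
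\begin{equation}\label{KRL}
K^2\le RL .
\end{equation}
The energy density is $\frac14(R+L+2Q)$, the momentum density and energy flux are both $\frac14(R-L)$, and the momentum flux is $\frac14(R+L-2Q)$. Local conservation of energy and momentum \cite[(2.1), (2.2)]{GPS} thus reads
$$
\partial_wR+\partial_uQ=0,\qquad \partial_uL+\partial_wQ=0 .
$$
Hence there are functions $F$ and $G$ on $t\ge0$ with
\begin{equation}\label{FG}
\partial_wF=\partial_uG=Q,\qquad \partial_uF=-R,\qquad \partial_wG=-L.
\end{equation}
We normalize them by $F=\sigma w$ for $w\le1$ and $G=\sigma u$ for $u\le1$. Changing the signs of $x,v_1,E_1,B$ preserves (\ref{RVM}) and exchanges $(u,p,a,R,F)$ with $(w,q,b,L,G)$. We call this symmetry reflection.

The function $G-\sigma u$ is bounded at $t=0$ and nonincreasing in $w$. Moreover
\begin{equation}\label{Gint}
G[U,w]=\int_0^UQ[u,w]\,du\ge0\qquad(U\ge0,\ w\ge2C_0).
\end{equation}
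These facts and their reflections yield
\begin{equation}\label{crude}
0\le G\le\sigma u+C\quad(u\ge0),\qquad
0\le F\le\sigma w+C\quad(w\ge0).
\end{equation}

By (\ref{field}) and (\ref{number}), $E_1$ has uniformly bounded variation on null lines. So the limits
$$
E_+(u)=\lim_{w\to\infty}E_1[u,w],\qquad E_-(w)=\lim_{u\to\infty}E_1[u,w]
$$
exist and have bounded variation. Let $\lambda_\pm$ be their limits at $+\infty$.

\begin{lemma}\label{L1}
The numbers $|\lambda_+|$ and $|\lambda_-|$ have a common value $\lambda\le M/2$, and
\begin{equation}\label{lower}
G\ge\lambda^2u\quad(u\ge0),\qquad F\ge\lambda^2w\quad(w\ge0).
\end{equation}
\end{lemma}

\begin{proof}
The monotone limits $G[u,\infty]$ and $F[\infty,w]$ are finite by (\ref{crude}). Fix $U>0$ and let $W\ge2C_0$. By (\ref{FG}) and (\ref{crude}), $\int_0^UR[u,w]\,du\le CW$ for $W\le w\le2W$. Then (\ref{KRL}) gives
$$
\frac1W\int_W^{2W}\!\!\int_0^UK\,du\,dw
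\le C\Big(\int_0^U\big(G[u,W]-G[u,\infty]\big)\,du\Big)^{1/2}.
$$
The right side tends to zero as $W\to\infty$, by dominated convergence. Averaging (\ref{Gint}) over $[W,2W]$, and then reflecting, we find
\begin{equation}\label{limits}
G[U,\infty]=\int_0^UE_+^2\,du,\qquad F[\infty,W]=\int_0^WE_-^2\,dw
\qquad(U,W\ge0).
\end{equation}

Now fix any $W>0$ and integrate $Q$ over $[2C_0,U]\times[0,W]$ in both orders:
$$
\int_{2C_0}^UF[u,W]\,du=\int_0^W\big(G[U,w]-G[2C_0,w]\big)\,dw
\ge W\Big(\int_0^UE_+^2\,du-C\Big).
$$
Dividing by $U$ and letting $U\to\infty$ gives $F[\infty,W]\ge\lambda_+^2W$. By (\ref{limits}), this forces $\lambda_-^2\ge\lambda_+^2$. Reflection gives $G[U,\infty]\ge\lambda_-^2U$ and $\lambda_+^2\ge\lambda_-^2$. Now (\ref{lower}) follows by monotonicity, and comparison with (\ref{crude}) shows that $\lambda^2\le\sigma$.
\end{proof}

We shall also use a version, on a single ray, of the dilation identity in \cite[Section 6]{GPS}. For $|\xi|<1$, (\ref{FG}) and (\ref{KRL}) give
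\begin{equation}\label{ray}
\begin{aligned}
\frac d{dt}\big((1-\xi)F+(1+\xi)G\big)(t,\xi t)
&=2(1-\xi^2)Q-(1-\xi)^2R-(1+\xi)^2L\\
&\le2(1-\xi^2)E_1^2(t,\xi t).
\end{aligned}
\end{equation}

Finally, let $A(t,x)=\int_{-\infty}^xB(t,y)\,dy$. Then
\begin{equation}\label{A}
\partial_uA=-a/2,\qquad\partial_wA=-b/2,
\end{equation}
and $v_2+e^\alpha A$ is constant along the characteristics of $f^\alpha$, as is $f^\alpha$ itself.

\section{Non-decay of $\rho$ in the Non-neutral Case}

Throughout this section and the next, $M>0$. Since
$$
\int_x^\infty\rho\,dy=\tfrac12M-E_1,\qquad \int_{-\infty}^x\rho\,dy=\tfrac12M+E_1,
$$
the limits in Theorem \ref{T2} exist and are given by
\begin{equation}\label{Mpm}
M_+=\tfrac12M-\lambda_+,\qquad M_-=\tfrac12M+\lambda_- .
\end{equation}
Both are positive if $\lambda<M/2$. The remaining case is handled by the following lemma.

\begin{lemma}\label{L2}
Suppose $\lambda=M/2$. Then $\tilde F=F-\sigma w$ and $\tilde G=G-\sigma u$ are bounded on $t\ge0$. For every $t\ge0$ and every interval $I$ of length $h\ge1$,
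\begin{equation}\label{mean}
\Big|\int_I\big(\sigma-E_1^2(t,x)\big)\,dx\Big|\le C\sqrt h .
\end{equation}
\end{lemma}

\begin{proof}
Boundedness follows from (\ref{crude}), (\ref{lower}) and the normalization of $F$ and $G$. Let $S=[t,t+\sqrt h]\times I$, a rectangle with perimeter at most $4h$. We have
$$
Q-\sigma=\partial_u\tilde G,\qquad R=-\partial_u\tilde F,\qquad L=-\partial_w\tilde G .
$$
By the divergence theorem, the integral over $S$ of each of these is at most $Ch$ in absolute value. Since $0\le K\le\frac12(R+L)$, the same is true of $K$. Therefore
$$
\Big|\iint_S(\sigma-E_1^2)\Big|\le Ch .
$$
Also $\int|\partial_tE_1^2|\,dx=2\int|E_1j_1|\,dx\le C$ at all times. So the left side differs by at most $Ch$ from $\sqrt h$ times the left side of (\ref{mean}). This proves (\ref{mean}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
First let $\lambda<M/2$. Then $M_+>0$, so there are $y$ and $T$ such that $[t-y,t+C_0]$ carries net charge at least $M_+/2$ for all $t\ge T$. For $t\le T$ the interval $[-T-C_0,T+C_0]$ carries charge $M$. Thus (\ref{conc}) holds.

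Now let $\lambda=M/2$. Fix $h\ge1$ so large that the right side of (\ref{mean}) is less than $\frac34\sigma h$. At any time, every interval of length $h$ then contains a point where $|E_1|>M/4$. The function $E_1(t,\cdot)$ takes both values $\pm M/2$, so it has a zero $x_0$. Choosing $x_1\in[x_0,x_0+h]$ with $|E_1(t,x_1)|>M/4$, we obtain
$$
\Big|\int_{x_0}^{x_1}\rho(t,x)\,dx\Big|=|E_1(t,x_1)|>M/4 ,
$$
which is (\ref{conc}).
\end{proof}

\section{Charge Near the Light Cone}

The first statement of Theorem \ref{T2} follows from (\ref{Mpm}) and Lemma \ref{L1}. We prove the other three in turn.

\begin{proof}[Proof of (a)]
Suppose that all $e^\alpha>0$ and, for contradiction, that $\lambda=M/2$. Now $E_1$ is nondecreasing in $x$, so $\sigma-E_1^2\ge0$ everywhere. The set
$$
J(t)=\{x:|E_1(t,x)|\le M/4\}
$$
is an interval carrying charge $M/2$, and $\sigma-E_1^2\ge\frac34\sigma$ on it. By (\ref{mean}), $|J(t)|\le C$.

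We first show that $J(t)$ cannot shrink. Let $k=\av{\gamma^2}$ be the kinetic energy density. From (\ref{FG}),
$$
\partial_x(\tilde F-\tilde G)=R+L+2Q-2\sigma\ge4k-2\sigma ,
$$
so Lemma \ref{L2} gives
\begin{equation}\label{localk}
\int_{J(t)}k\,dx\le C .
\end{equation}
The $f^\alpha$ are bounded, so splitting the $v$ integral at $|v|=z$ gives $\rho\le C(z^2+k/z)$ for all $z>0$. Hence $\rho\le Ck^{2/3}$. By H\"older's inequality and (\ref{localk}), $M/2\le C|J(t)|^{1/3}$, that is,
\begin{equation}\label{width}
|J(t)|\ge c .
\end{equation}

Next we show that $J(t)$ moves more slowly than light. Take a nonnegative $\phi\in C_0^1(-M/4,M/4)$ with integral one, and put
$$
Y(t)=\int x\,\phi(E_1)\rho\,dx\in J(t).
$$
Because $\partial_t(\phi(E_1)\rho)+\partial_x(\phi(E_1)j_1)=0$,
$$
Y'(t)=\sum_\alpha\iint\hat v_1^\alpha\,\phi(E_1)e^\alpha f^\alpha\,dv\,dx .
$$
This is the mean of $\hat v_1$ with respect to a probability measure. By (\ref{localk}), the mean of $\gamma$ is at most some $C$. So at least half of the measure lies where $\gamma\le2C$, and there $|\hat v_1|$ is bounded away from $1$. Thus $|Y'|\le1-c$. Since $|J(t)|\le C$, there are $\theta\in(0,1)$ and $T>0$ with
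\begin{equation}\label{inside}
J(t)\subset[-\theta t,\theta t]\qquad(t\ge T).
\end{equation}

On the other hand, (\ref{ray}) can be written as
$$
\frac d{dt}\big((1-\xi)\tilde F+(1+\xi)\tilde G\big)(t,\xi t)
\le-2(1-\xi^2)\big(\sigma-E_1^2(t,\xi t)\big).
$$
Integrate over $t>0$ and $|\xi|\le\theta$. As $\tilde F$ and $\tilde G$ are bounded,
$$
\int_0^\infty\frac1t\int_{-\theta t}^{\theta t}(\sigma-E_1^2)\,dx\,dt<\infty .
$$
By (\ref{width}) and (\ref{inside}), the inner integral is at least $c$ for $t\ge T$. This is a contradiction, so $\lambda<M/2$ and $M_\pm>0$. The integrals in (\ref{cone}) are nonincreasing in $t$ because $|j_1|\le\rho$, and (\ref{cone}) follows for large $y$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\kappa=\frac12\|f_0\|_{L^\infty}D^3$. We claim that at every point
\begin{equation}\label{defect}
\av{pq}\av q-\av{q^2}\av p\le\kappa\av q .
\end{equation}
We symmetrize as in \cite{GPS1}. There the corresponding expression has a sign because $v_2$ is absent, while here we must estimate the defect.

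Use the variables $r=q/\mu\in(0,\infty)$ and $v_2$, in which $p=\mu/r$ and $dv/\gamma=dr\,dv_2/r$. Let primes refer to a second momentum $v'$. The left side of (\ref{defect}) equals
$$
\iint_{r'>r}(q-q')(pq'-p'q)\,ff'\,\frac{dv}{\gamma}\frac{dv'}{\gamma'} .
$$
Substituting $r'=zr$ turns this into
$$
\int qf\,\Big(\int\!\!\int_1^\infty f'\mu'(\mu-\mu'z)(1-z^{-2})\,dz\,dv_2'\Big)\frac{dv}\gamma .
$$
Since $v_2+A$ is conserved, the values of $v_2$ on the support of $f(t,x,\cdot)$ lie in an interval of length $D$. For two such values $|\mu-\mu'|\le D$, and so
$$
\int_1^\infty\mu'(\mu-\mu'z)_+\,dz=\tfrac12(\mu-\mu')_+^2\le\tfrac12D^2 .
$$
The expression in large parentheses is therefore at most $\kappa$, which proves (\ref{defect}).

The function $E_1$ is $C^2$, since $\rho$ and $j_1$ are $C^1$. By Sard's theorem, almost every $s\in(-M/2,M/2)$ is a regular value of $E_1$ on $t>0$. For such $s$ we have $\rho>0$ on $\{E_1=s\}$, because $|j_1|\le\rho$. As $E_1$ is monotone in $x$, this level set is a $C^1$ graph over $t>0$ with slope $j_1/\rho$. It lies in $u,w\ge1$. Along it $\dot u=\av q/\rho$ and $\dot w=\av p/\rho$, so (\ref{defect}) gives
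$$
\dot G=(s^2+K)\dot u-L\dot w\le(s^2+\kappa)\dot u .
$$
By reflection, $\dot F\le(s^2+\kappa)\dot w$. Adding, integrating and using (\ref{lower}), we find along this curve
$$
2\lambda^2t\le F+G\le2(s^2+\kappa)t+C .
$$
Let $t\to\infty$ and then $s\to0$.
\end{proof}

\begin{proof}[Proof of (c)]
By uniqueness the solution is invariant under reflection, so $E_1(t,0)=0$. Then (\ref{ray}) with $\xi=0$ shows that $(F+G)(t,0)\le C$. By (\ref{lower}), $2\lambda^2t\le C$ for all $t$, and so $\lambda=0$.
\end{proof}

\section{Bounds on the Momentum Support}

All characteristics in this section lie in the support of some $f^\alpha$, and constants are uniform over them. Both $u$ and $w$ increase strictly along a characteristic, and
\begin{equation}\label{char}
\frac{du}{dw}=\frac{\mu^2}{p^2},\qquad
\frac{dp}{dw}=e^\alpha\Big(E_1+\frac{v_2}{p}\,a\Big).
\end{equation}
Note that $|v_2|/p\le(du/dw)^{1/2}$. Thus, on an arc $\Gamma$ over which $w$ increases by $h$, the change $\Delta p$ in $p$ obeys
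\begin{equation}\label{dp}
|\Delta p|^2\le Ch\int_\Gamma\big(E_1^2\,dw+a^2\,du\big).
\end{equation}

We begin with the linear bound. Let $\Gamma$ be the arc between times $0$ and $t$, on which $u$ and $w$ each increase by at most $2t$. Since $\av{ev_2}^2\le C\av p\av q$, (\ref{field}) and (\ref{number}) give, at each point of $\Gamma$,
$$
a^2\le C+C\int\av p\,dw .
$$
The integral is over the segment of constant $u$ joining that point to the initial line. Integrating in $u$, we get
$$
\int_\Gamma a^2\,du\le Ct+C\int_0^t\!\!\int\av p\,dx\,d\tau\le Ct .
$$
As $E_1$ is bounded, (\ref{dp}) yields $p\le C(1+t)$. Reflection gives the same bound for $q$, and $|v|\le\frac12(p+q)$.

From now on $M=0$. Then $F$ and $G$ are bounded, and we recover the estimates of \cite[Theorem 1.1]{GPS}:
\begin{equation}\label{flux}
\int(R+Q)\,du\le C,\qquad\int(L+Q)\,dw\le C
\end{equation}
on segments of constant $w$ and of constant $u$, respectively. Let $\omega=1+|A|$. Integrate (\ref{A}) backwards along either null line until it meets $t=0$ or $\min(u,w)=1$, where $A$ is bounded. As in \cite[Section 3]{GPS}, this gives
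\begin{equation}\label{omega}
\omega^2\le C\min(u,w)\qquad(u,w\ge1).
\end{equation}
On the support of $f^\alpha$ we have $|v_2+e^\alpha A|\le C$, and hence $c\,\omega\le\mu\le C\omega$. The lower bound on $\mu$ and (\ref{field}) imply
\begin{equation}\label{gain}
|\partial_wa|\le\frac{CK}\omega,\qquad
|\partial_uE_1|\le\frac{C\av{p\mu}}{\omega}\le\frac{C\sqrt{RK}}\omega .
\end{equation}
In particular $|a|\le C$, by (\ref{flux}).

Following \cite[Section 5]{GPS}, we compare a fast characteristic with a null line. Where $A$ is large the two separate quickly, but by (\ref{gain}) the fields also vary slowly there. These effects cancel except for the oscillation of $A$. The first lemma below records the gain from (\ref{gain}), and the second controls the oscillation.

\begin{lemma}\label{L3}
Let $\Gamma$ be an arc of a characteristic on which $u$ ranges over $I$ and $w$ ranges over $J\subset[2C_0,\infty)$. Let $\nu$ be the minimum of $\omega$ on $I\times J$. Then
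$$
|\Delta p|^2\le C|J|\big(1+|I|/\nu^2\big).
$$
\end{lemma}

\begin{proof}
Fix $u_*\in I$ and $w_*\in J$. By (\ref{flux}) and (\ref{gain}), on $I\times J$ we have
$$
|a[u,w]|\le|a[u,w_*]|+\frac C\nu,\qquad
|E_1[u,w]|\le|E_1[u_*,w]|+\frac C\nu\Big(\int_IK[u',w]\,du'\Big)^{1/2}.
$$
Square these and integrate along $\Gamma$, the first in $u$ and the second in $w$. By (\ref{flux}), which also gives $\iint_{I\times J}K\le C|I|$, each integral is at most $C(1+|I|/\nu^2)$. Now apply (\ref{dp}).
\end{proof}

\begin{lemma}\label{L4}
Let $W\ge16C_0$, $W/2\le w_0<W$, $n\ge2$ and $0\le u_0\le\dots\le u_n=U$. Put
$$
h=(W-w_0)/n,\quad w_i=w_0+ih,\quad I_i=[u_{i-1},u_i],\quad J_i=[w_{i-1},w_i].
$$
If $\delta_i$ is the oscillation of $A$ on $I_i\times J_i$, then
$$
\sum_{i=1}^n\delta_i^2\le C\Big(\frac Un+u_n-u_0\Big).
$$
\end{lemma}

\begin{proof}
Join two points of $I_i\times J_i$ by null segments, passing along the side $u=u_i$. Then (\ref{A}) and (\ref{flux}) give
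\begin{equation}\label{osc}
\delta_i^2\le C|I_i|+Ch\int_{J_i}L[u_i,w]\,dw .
\end{equation}
Define $J_0$ and $J_{n+1}$ by the same formula as the other $J_i$. All of these intervals lie in $w\ge W/4$. For $0\le i\le n+1$ and $0\le u\le U$, let
$$
g_i(u)=\int_{J_i}G[u,w]\,dw\ge0 .
$$
By (\ref{FG}) and (\ref{flux}), $0\le g_i'\le C$. Since $G$ is nonincreasing in $w$, for $w\ge W/4$ we have
$$
G[u,w]\le\frac8W\int_{W/8}^{W/4}\!\int_0^uQ\,du'\,dw'\le\frac{CU}W .
$$
Thus $g_i\le CU/n$. Set $u_{n+1}=u_n$. Monotonicity in $w$ also gives, for $1\le i\le n$,
\begin{align*}
h\int_{J_i}L[u_i,w]\,dw&=h\big(G[u_i,w_{i-1}]-G[u_i,w_i]\big)\\
&\le g_{i-1}(u_i)-g_{i+1}(u_i)\\
&\le g_{i-1}(u_{i-1})-g_{i+1}(u_{i+1})+C(u_{i+1}-u_{i-1}).
\end{align*}
The sum over $i$ telescopes and is at most $g_0(u_0)+g_1(u_1)+C(u_n-u_0)$. Inserting this in (\ref{osc}) proves the lemma.
\end{proof}

\begin{proof}[Proof of (\ref{58})]
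Regard $p$ as a function of $w$ along a characteristic. Let $(U,W)$ be a point on it with $W\ge16C_0$. We claim that
\begin{equation}\label{dyadic}
p(W)\le p(W/2)+CW^{1/2}U^{1/8}.
\end{equation}
Recall that $U\ge1$, and put
$$
n=\lceil2U^{1/4}\rceil,\qquad P=\sqrt{nW}.
$$
There is nothing to prove if $p(W)\le P$. Otherwise let $w_0$ be the least number in $[W/2,W)$ such that $p\ge P$ on $[w_0,W]$. Then
\begin{equation}\label{start}
p(w_0)\le\max\big(P,\,p(W/2)\big).
\end{equation}
Use the notation of Lemma \ref{L4}, with $u_i$ the value of $u$ on the characteristic at $w_i$. Let $\nu_i\ge1$ be the minimum of $\omega$ on $I_i\times J_i$.

On $[w_0,W]$, (\ref{char}) gives $du/dw\le C\omega^2/(nW)$. Together with (\ref{omega}) this shows that $u_n-u_0\le CU/n$, and so $\sum\delta_i^2\le CU/n$ by Lemma \ref{L4}. It also shows that
$$
|I_i|\le\frac{Ch(\nu_i+\delta_i)^2}{nW}\le\frac{C\nu_i^2(1+\delta_i^2)}{n^2}.
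$$
By the choice of $n$, it follows that
$$
\sum_{i=1}^n\Big(1+\frac{|I_i|}{\nu_i^2}\Big)\le Cn+\frac{CU}{n^3}\le Cn .
$$
Lemma \ref{L3} and the Cauchy--Schwarz inequality now give
$$
p(W)-p(w_0)\le C\sum_{i=1}^n\sqrt h\,\Big(1+\frac{|I_i|}{\nu_i^2}\Big)^{1/2}
\le C\sqrt{nh}\,\sqrt n\le CP .
$$
With (\ref{start}) this proves (\ref{dyadic}).

Every characteristic starts with $1\le w\le2C_0$ and $p\le C$. While $w\le16C_0$, the quantities $E_1$, $a$ and, by (\ref{omega}), $v_2$ are bounded. Then (\ref{char}) gives $|d(p^2)/dw|\le C(1+p)$, so $p\le C$ in that range. Now apply (\ref{dyadic}) at $W,W/2,W/4,\dots$ until that range is reached. The value of $u$ is at most $U$ at each of these points. Summing the geometric series, and then reflecting, we obtain
$$
p\le Cw^{1/2}u^{1/8},\qquad q\le Cu^{1/2}w^{1/8}
$$
on the support of every $f^\alpha$. Hence
$$
|v|\le C\max(u,w)^{1/2}\min(u,w)^{1/8}.
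$$
On the support, $\max(u,w)\le2(t+C_0)$ and $\min(u,w)=t-|x|+C_0$. This gives (\ref{58}) and completes the proof of Theorem \ref{T3}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BKR} J. Batt, M. Kunze and G. Rein, On the asymptotic behavior of a one-dimensional, monocharged plasma and a rescaling method, \emph{Adv. Differential Equations} 3 (1998), 271--292.

\bibitem{GPS1} R. Glassey, S. Pankavich and J. Schaeffer, Decay in time for a one-dimensional two-component plasma, \emph{Math. Methods Appl. Sci.} 31 (2008), 2115--2132; arXiv:1002.4925.

\bibitem{GPS2} R. Glassey, S. Pankavich and J. Schaeffer, On long-time behavior of monocharged and neutral plasma in one and one-half dimensions, \emph{Kinet. Relat. Models} 2 (2009), 465--488; arXiv:0912.5252.

\bibitem{GPS} R. Glassey, S. Pankavich and J. Schaeffer, Large time behavior of the relativistic Vlasov Maxwell system in low space dimension, \emph{Differential Integral Equations} 23 (2010), 61--77; arXiv:0912.5247.

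\bibitem{GS} R. Glassey and J. Schaeffer, On the ``one and one-half dimensional'' relativistic Vlasov-Maxwell system, \emph{Math. Methods Appl. Sci.} 13 (1990), 169--179.

\end{thebibliography}

\end{document}
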